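# Convex model predictive control with maximal region of attraction under integral quadratic constraints

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study constrained linear systems with bounded disturbances and a dynamic uncertainty described by a $\rho$-hard integral quadratic constraint (IQC). The tube-based MPC of Schwenkel, Köhler, Müller, and Allgöwer is safe and input-to-state stable on its feasible set, but this set can be far smaller than necessary. We give an MPC scheme that solves a second-order cone program and is recursively feasible, safe, and exponentially input-to-state stable. If the multiplier has the standard inertia and the IQC filter state can be computed, the scheme is asymptotically optimal. Given a safety margin at the origin, a horizon $O(\log(1/\varepsilon))$ recovers, up to a factor $1-\varepsilon$, all initial states from which *any* causal controller can satisfy the constraints. If either structural condition is dropped, such a statement can fail for every controller. An example shows that the gain over existing tube-based schemes is unbounded.

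## 1 Introduction

Robust model predictive control (MPC) pays for its guarantees with a smaller set of admissible initial states. For additive disturbances and polytopic parameter variations, this loss can be made arbitrarily small at the cost of more computation [8], [11], [12]. Dynamic uncertainties are harder to treat, because their size depends on how the controller has excited them in the past. They are commonly described by integral quadratic constraints (IQCs) [3], [4]. In this article, we ask how much of the loss is unavoidable under an IQC description.

**Related work.** Schwenkel et al. [1] bound the prediction error by a scalar system derived from a $\rho$-hard IQC. Their main result [1, Thm. 5] establishes recursive feasibility, constraint satisfaction, and input-to-state stability (ISS) for the resulting tube-based MPC. Their later work [2] adds output feedback, dynamic pre-stabilization, and tighter tubes. Quadratic constraints also appear in data-driven min-max MPC [5] and in robust open-loop planning [6]. To our knowledge, no MPC scheme for IQCs has been shown to approach the largest possible region of attraction.

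Several of our tools have precedents. Rousse et al. [7] use the accumulated IQC as a state in reachability analysis. Realizing admissible data by a time-varying contraction is familiar from model validation [10]. Scenario trees go back to [8] and were combined with an error model in [9]. Convex combinations of invariant sets are standard [11], and exponential convergence of backward reachable sets under additive disturbances is shown in [12].

**Contribution and Outline.** Sec. 2 states the problem. In Sec. 3, we add the *square root* of the accumulated IQC to the state. This turns the uncertain system, without any loss, into a sublinear difference inclusion. Sec. 4 presents the MPC scheme, its closed-loop guarantees (Thm. 1), and our main result, the maximality of its region of attraction (Thm. 2). In the general setting of [1], the scheme retains every initial state that is feasible there (Prop. 1). Sec. 5 shows that the improvement over [1], [2] is unbounded and that neither structural condition of Thm. 2 can be dropped.

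**Notation.** We write $(x,u)$ for stacked vectors, $\|x\|_P^2=x^\top Px$, and $\mathbb B$ for the closed Euclidean unit ball. Sums of sets are Minkowski sums. The domain $\operatorname{dom}J$ is the set on which $J$ is finite. SOC stands for second-order cone, and SOCP for SOC program.

## 2 Setup

As in [1], we consider
$$
\begin{aligned}
x_{t+1}&=Ax_t+B_ww_t+B_dd_t+B_uu_t,\\
y_t&=Cx_t+D_ww_t+D_dd_t+D_uu_t,\qquad w=\Delta(y),
\end{aligned}\tag{1}
$$
with $w_t\in\mathbb R^{n_w}$ and $d_t\in\mathbb D=\{d:\|d\|_\Xi\le d_{\max}\}$, $\Xi\succ0$. Only $x_t$ is measured. The constraints are
$$H(x_t,u_t)\le h\qquad\text{for all }t\ge0.\tag{2}$$

**Assumption 1 (Constraints).** The polyhedron (2) is compact and $h>0$.

Unbounded constraint sets, which [1] permits, can be intersected with a large box.

### 2.1 $\rho$-hard Integral Quadratic Constraints

Fix $\rho\in(0,1)$, a symmetric matrix $M$, and a stable filter
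$$\psi_{t+1}=A_\Psi\psi_t+B_\Psi^yy_t+B_\Psi^ww_t,\qquad p_t=C_\Psi\psi_t+D_\Psi^yy_t+D_\Psi^ww_t$$
with $\psi_0=0$. Define the *budget* $b_t$ by
$$b_0=0,\qquad b_{t+1}=\rho^2b_t+q_t,\qquad q_t=p_t^\top Mp_t.\tag{3}$$
An operator $\Delta$ satisfies the $\rho$-hard IQC [4] if $b_t\ge0$ for all $t$ and all inputs $y$. Let $\boldsymbol\Delta$ be the class of all causal operators that satisfy this IQC and make (1) well-posed.

We write $u=Kx+c$ with a fixed gain $K$ and a new input $c$, and we set $\chi=(x,\psi)$. The successor $\chi^+$ and the output $p$ are linear in $(\chi,c,d,w)$. By Ass. 1, there is $\bar c>0$ such that (2) implies $\|c\|\le\bar c$. The next assumption is the matrix inequality of [1, Ass. 2].

**Assumption 2 (Uncertainty).** $\Delta\in\boldsymbol\Delta$, and there is $P\succ0$ such that $\|\chi^+\|_P^2+q<\rho^2\|\chi\|_P^2$ whenever $(c,d)=0$ and $(\chi,w)\ne0$.

By Finsler's lemma, there is $\gamma_0>0$ with $\|\chi^+\|_P^2+q\le\rho^2\|\chi\|_P^2+\gamma_0^2(\|c\|^2+\|d\|^2)$ for all arguments. Hence the norm $V(\chi,\beta)=(\|\chi\|_P^2+\beta^2)^{1/2}$ satisfies
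$$(\beta^+)^2\le\rho^2\beta^2+q\quad\Longrightarrow\quad V(\chi^+,\beta^+)\le\rho V(\chi,\beta)+\gamma_0(\|c\|+\|d\|).\tag{4}$$

### 2.2 Safe Initial States

**Definition 1 (Safety).** A *controller* is any sequence of maps $(x_0,\dots,x_t)\mapsto u_t$. It is *safe* from $x_0$ if (2) holds for all $\Delta\in\boldsymbol\Delta$ and all disturbances in $\mathbb D$. It is *strictly safe* if this remains true with $\vartheta h$ in place of $h$, for some $\vartheta\in(0,1)$. The set of all $x_0$ that admit a safe controller is $\mathbb X_{\max}$.

No robust MPC scheme for $\boldsymbol\Delta$ can operate outside $\mathbb X_{\max}$. We will attain this limit under two structural conditions.

**Assumption 3 (Inertia).** $(D_\Psi^w)^\top MD_\Psi^w\prec0$, and $M$ has exactly $n_w$ negative eigenvalues.

**Assumption 4 (Filter state).** $B_ww+B_dd=0$ implies $(B_\Psi^yD_w+B_\Psi^w)w+B_\Psi^yD_dd=0$.

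The first part of Ass. 3 follows from Ass. 2 if $D_w=0$. Ass. 4 says that $\psi_t$ can be computed from the measurements. It holds for static filters and whenever $[B_w\ B_d]$ is injective. The delay example of [1, Sec. 5] satisfies both assumptions. We call $d$ *reconstructible* if $B_ww+B_dd=0$ implies $d=0$.

## 3 Exact Bounding Model

We predict with set-valued maps
$$\Phi(z,c,d)=F(z,c,d)+\|G(z,c,d)\|\,L\mathbb B,\tag{5}$$
where $F$ and $G$ are linear and $L$ is a matrix. Since $L\mathbb B$ is convex and contains the origin, the triangle inequality gives
$$\Phi(\alpha\zeta+\alpha'\zeta')\subseteq\alpha\Phi(\zeta)+\alpha'\Phi(\zeta')\qquad\text{for }\alpha,\alpha'\ge0,\tag{6}$$
where $\zeta,\zeta'$ stand for triples $(z,c,d)$.

**Definition 2 (Bounding model).** A *bounding model* consists of a map (5), a polyhedron $\mathbb Y\ni0$ of pairs $(z,c)$ with $\|c\|\le\bar c$, and SOC-representable sets $Z_t$. The set $Z_t$ is computed from $x_0,\dots,x_t$ and the earlier choices of $z_k\in Z_k$ and $c_k$. For all such choices, all $\Delta\in\boldsymbol\Delta$, and all disturbances, we require:

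- (M1) $(x_0,0)\in Z_0$, and $\{(z,c)\in\mathbb Y:z\in Z_t\}$ is compact.
- (M2) $(z_t,c_t)\in\mathbb Y$ implies $H(x_t,u_t)\le h$.
- (M3) $Z_{t+1}$ meets $\Phi(z_t,c_t,d_t')$ for some $d_t'\in\mathbb D$.

The tube of [1] yields one bounding model (see Appendix A.1). The following model has no conservatism.

**Lemma 1 (Exact model).** Let Ass. 1–3 hold. For $z=(\chi,\beta)$, the map
$$\Phi(z,c,d)=\{(\chi^+,\beta^+):w\in\mathbb R^{n_w},\ (\beta^+)^2\le\rho^2\beta^2+q\}\tag{7}$$
has the form (5). Let $\mathbb Y=\{(z,c):H(x,Kx+c)\le h\}$. If Ass. 4 holds as well, then $\Phi$ and $\mathbb Y$ form a bounding model with singletons $Z_t$ and $Z_0=\{(x_0,0,0)\}$. If $d$ is reconstructible, (M3) holds with $d_t'=d_t$.

*Proof.* Let $E$ have $n_w$ columns and satisfy $N=-E^\top ME\succ0$. Put $W=N^{-1}E^\top M$ and $\tilde M=M+W^\top NW$. Completing the square gives
$$(\bar p+Ew)^\top M(\bar p+Ew)=\bar p^\top\tilde M\bar p-\|w-W\bar p\|_N^2.\tag{8}$$
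Suppose that $\bar p^\top\tilde M\bar p<0$ for some $\bar p$. Then the form $M$ is negative at $\alpha\bar p+Ew$ for every $(\alpha,w)\neq0$, so $M$ has at least $n_w+1$ negative eigenvalues. This contradicts Ass. 3, and hence $\tilde M\succeq0$.

Now write $p=\bar p+Ew$ and $\chi^+=\bar\chi+\mathcal Bw$, where $E=D_\Psi^yD_w+D_\Psi^w$ and $\bar p,\bar\chi$ are linear in $(\chi,c,d)$. Ass. 2 at $\chi=0$ gives $E^\top ME\prec0$. By (8), the inequality in (7) is equivalent to
$$\big\|\big(N^{1/2}(w-W\bar p),\ \beta^+\big)\big\|\le\big\|\big(\rho\beta,\ \tilde M^{1/2}\bar p\big)\big\|.\tag{9}$$
Thus (5) holds with $F=(\bar\chi+\mathcal BW\bar p,0)$, $G=(\rho\beta,\tilde M^{1/2}\bar p)$, and $L=\operatorname{diag}(\mathcal BN^{-1/2},1)$.

For the second claim, let $Z_t=\{(\chi_t,\beta_t)\}$, where $\beta_0=0$ and $\beta_{t+1}\ge0$ is defined by
$$\beta_{t+1}^2=\rho^2\beta_t^2+\max\{q(\chi_t,c_t,d,w):d\in\mathbb D,\ B_ww+B_dd=x_{t+1}-Ax_t-B_uu_t\}.\tag{10}$$
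The true pair $(w_t,d_t)$ is feasible in (10). The maximum exists because $\mathbb D$ is compact and $q$ is strictly concave in $w$. By induction, $\beta_t^2\ge b_t\ge0$, so $\beta_t$ is well defined. By Ass. 4, all feasible pairs produce the same $\chi_{t+1}$. Therefore $\chi_{t+1}$ is known, and a maximizer in (10) proves (M3). If $d$ is reconstructible, every feasible pair has $d=d_t$. Properties (M1) and (M2) are immediate. ∎

If $[B_w\ B_d]$ is injective, (10) requires no optimization. Otherwise, eliminating $w$ leaves a trust-region problem. We next show that (7) contains no spurious trajectories.

**Lemma 2 (Realization).** Let Ass. 1–3 hold. Let $z_0=(x_0,0,0)$ and $z_{t+1}\in\Phi(z_t,c_t,d_t)$ for $t<t^*$, with $\Phi$ from (7). Then there is a linear time-varying $\Delta\in\boldsymbol\Delta$ for which (1), driven by these $c_t$ and $d_t$, produces the same $\chi_0,\dots,\chi_{t^*}$.

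*Proof.* Choose $w_t$ according to (7), and let $y_t$ be the corresponding outputs. Apply (8) with $E=D_\Psi^w$ and $\bar p_t=C_\Psi\psi_t+D_\Psi^yy_t$, and call the resulting matrices $N_0,W_0,\tilde M_0$. Inequality (9) holds for these data too. Hence there are matrices $\Theta_t$ with $\|\Theta_t\|\le1$ and
$$\big(N_0^{1/2}(w_t-W_0\bar p_t),\ \beta_{t+1}\big)=\Theta_t\big(\rho\beta_t,\ \tilde M_0^{1/2}\bar p_t\big),\qquad t<t^*.\tag{11}$$
Set $\Theta_t=0$ for $t\ge t^*$. Together with the filter and $\beta_0=0$, equation (11) defines a causal linear operator $\Delta:y\mapsto w$ on arbitrary inputs.

For every input, $\|\Theta_t\|\le1$ gives $\beta_{t+1}^2\le\rho^2\beta_t^2+q_t$. Therefore $b_t\ge\beta_t^2\ge0$, and the IQC holds.

For well-posedness, let $\Delta_t$ be the feedthrough matrix of $\Delta$ at time $t$, and suppose that $w=\Delta_tD_ww$. Evaluating (11) at $\psi=0$, $\beta=0$, $y=D_ww$ gives $q\ge0$. Ass. 2 at $\chi=0$ then forces $w=0$. Thus $I-\Delta_tD_w$ is invertible and (1) has a unique solution. The given trajectory is its initial part. ∎

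Call a set $\mathcal C$ *$\vartheta$-invariant* if each $z\in\mathcal C$ admits an input $c$ with $H(x,Kx+c)\le\vartheta h$ and $\Phi(z,c,\mathbb D)\subseteq\mathcal C$. Unions of such sets are $\vartheta$-invariant. By (6), so are their convex hulls.

**Lemma 3 (From controllers to invariant sets).** Let Ass. 1–3 hold, and let a controller be safe from $x_0$ with right-hand side $\vartheta h$, $\vartheta\le1$. Then the set of all states that (7) can reach from $(x_0,0,0)$ under this controller is $\vartheta$-invariant. It is bounded uniformly in $x_0$ and the controller.

*Proof.* For a reachable $z$, choose a trajectory leading to it, and let $c$ be the controller's next input. Lemma 2 realizes this trajectory by some $\Delta\in\boldsymbol\Delta$, so the constraint holds. All successors of $(z,c)$ are reachable by definition. Boundedness follows from (4), since $x_0$, $c_t$, and $d_t$ are bounded. ∎

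## 4 Proposed MPC scheme

Fix a bounding model and an accuracy $\eta\in(0,1]$. Let $d^0=0$, and choose finitely many points $\theta^i$ and $d^j$, $j\ge1$, with
$$\mathbb B\subseteq\operatorname{conv}\{\theta^i\}\subseteq(1+\eta)\mathbb B,\qquad\mathbb D\subseteq\operatorname{conv}\{d^j:j\ge1\}\subseteq(1+\eta)\mathbb D.$$
In fixed dimension, the number of points required is polynomial in $1/\eta$. Let $\hat\Phi\supseteq\Phi$ be the map (5) with $\operatorname{conv}\{\theta^i\}$ in place of $\mathbb B$. It also satisfies (6).

Choose $\nu\in(0,1)$ with $\nu\ne\rho$, and $\kappa\ge0$. Put $\kappa_0=0$ and $\kappa_j=\kappa$ for $j\ge1$. For a closed convex function $J$ with values in $[0,\infty]$, define
$$
\begin{aligned}
(\mathcal TJ)(z)=\min_{c,\tau,r}\ &\tau\\
\text{s.t. }&(z,c)\in\mathbb Y,\quad\|c\|\le\tau,\quad\|G(z,c,d^j)\|\le r_j,\\
&J\big(F(z,c,d^j)+r_jL\theta^i\big)\le\nu\tau+\kappa_j\quad\text{for all }i,j.
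\end{aligned}\tag{12}
$$
The constraints are jointly convex in $(z,c,\tau,r)$, so $\mathcal TJ$ is convex. Because $0\in\operatorname{conv}\{\theta^i\}$, we may always take $r_j=\|G(z,c,d^j)\|$. The last constraint then says that $J\le\nu\tau+\kappa_j$ on $\hat\Phi(z,c,d^j)$. As $c$ is bounded, the minimum is attained when finite, and $\mathcal TJ$ is closed. The operator $\mathcal T$ is monotone. If $J\le\bar J$ on its domain, then $\mathcal TJ\le\max\{\bar c,\bar J/\nu\}$ on its domain.

Given a terminal cost $J_0$, set $J_k=\mathcal T^kJ_0$. For a horizon $T\ge1$, the MPC solves
$$\tau_t=\min_{z\in Z_t}J_T(z).\tag{13}$$
It selects a minimizer $z_t$ with its input $c_t$ from (12) and applies $u_t=Kx_t+c_t$. Unrolling (12) writes (13) as a single finite SOCP on a tree of depth $T$, with variables $(z,c,\tau,r)$ at each inner node. Let $\mathbb X_T$ be the set of $x_0$ for which (13) is feasible at $t=0$.

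**Assumption 5 (Terminal conditions).**

1. $J_0\ge0$ is closed, convex, SOC-representable, and bounded on its domain. Moreover, $J_0(z)=O(\|z\|)$ near the origin.
2. $\mathcal TJ_0\le J_0$.
3. Either $\kappa=0$, or $d_{\max}>0$ and (M3) holds with $d_t'=d_t$.

Suitable terminal costs are constructed in Sec. 4.2.

**Theorem 1 (Stability and recursive feasibility).** Let Ass. 1, 2, and 5 hold for a bounding model, and let $x_0\in\mathbb X_T$. Then (13) is feasible and (2) holds at all times. Moreover, with $\lambda=\max\{\rho,\nu\}$,
$$\|(x_t,u_t)\|\le\Lambda_0\lambda^t\|x_0\|+\Lambda_d\sum_{k=0}^{t-1}\lambda^{t-1-k}\|d_k\|,\tag{14}$$
where $\Lambda_0,\Lambda_d$ do not depend on $x_0$, $\Delta$, or $d$. If $\kappa=0$, then $\Lambda_d$ depends only on $P$, $K$, and $\gamma_0$.

*Proof. Recursive feasibility.* Monotonicity of $\mathcal T$ and Ass. 5 give $J_T\le J_{T-1}\le\dots\le J_0$. Suppose that (13) is feasible at time $t$, and take $z'\in Z_{t+1}\cap\Phi(z_t,c_t,d_t')$. Let $\delta=\|d_t'\|_\Xi/d_{\max}$, with $\delta=0$ if $d_{\max}=0$. Then $d_t'=\sum_j\alpha_jd^j$ is a convex combination with $\alpha_0=1-\delta$. By (6), $z'\in\sum_j\alpha_j\hat\Phi(z_t,c_t,d^j)$. Convexity yields
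$$\tau_{t+1}\le J_T(z')\le J_{T-1}(z')\le\nu\tau_t+\kappa\delta\le\nu\tau_t+\kappa'\|d_t\|,\tag{15}$$
where $\kappa'=0$ if $\kappa=0$, and $\kappa'=\kappa\|\Xi^{1/2}\|/d_{\max}$ otherwise. In particular, $\tau_{t+1}$ is finite.

*Robust constraint satisfaction.* This follows from (M2).

*Input-to-state stability.* Near the origin, $\tau_0\le J_0(x_0,0)=O(\|x_0\|)$. Since $J_T$ is bounded on its domain, $\tau_0=O(\|x_0\|)$ holds on all of $\mathbb X_T$. By (15),
$$\|c_t\|\le\tau_t\le\nu^t\tau_0+\kappa'\sum_{k<t}\nu^{t-1-k}\|d_k\|.$$
Applying (4) to the true trajectory with $\beta=\sqrt{b_t}$ gives
$$\|\chi_t\|_P\le\rho^t\|\chi_0\|_P+\gamma_0\sum_{k<t}\rho^{t-1-k}(\|c_k\|+\|d_k\|).$$
Insert the first bound into the second and use $\sum_{k<n}\rho^{n-1-k}\nu^k\le\lambda^n/|\rho-\nu|$. Together with $u_t=Kx_t+c_t$, this proves (14). ∎

By Young's convolution inequality, (14) implies the summed ISS bound of [1, Thm. 5]. We now come to the main result.

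**Theorem 2 (Maximal region of attraction).** Let Ass. 1–4 hold, together with one of the following conditions:

- (a) $u=Kx$ is strictly safe from $x_0=0$.
- (b) $d$ is reconstructible, and some controller with $u_0=0$ is strictly safe from $x_0=0$.

Then $\mathbb X_{\max}$ is convex and has the origin in its interior. For every $\varepsilon\in(0,\frac12]$, the scheme with the exact model can be designed such that Ass. 5 holds and
$$(1-\varepsilon)\,\mathbb X_{\max}\subseteq\mathbb X_T\subseteq\mathbb X_{\max}.\tag{16}$$
It suffices to take $\eta$ proportional to $\varepsilon$ and either

1. a terminal cost independent of $\varepsilon$ and a horizon $T=O(\log(1/\varepsilon))$, or
2. $T=1$ and a polyhedral terminal cost computed offline from SOCPs. Their number and size, and the size of (13), are then polynomial in $1/\varepsilon$.

The implied constants and the degrees of the polynomials depend on the system. Under (a), one can take $\kappa=0$ and $\lambda=\rho$.

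The terminal conditions of [1] imply (a), see Rem. 3. Every controller that satisfies (14) has $u_0=0$ at $x_0=0$. So for reconstructible $d$, condition (b) asks only that the control problem be solvable at the origin with some margin.

*Proof. Convexity.* For every $x_0\in\mathbb X_{\max}$, take the set from Lemma 3, and let $\mathcal C$ be the convex hull of their union. It is bounded and $1$-invariant. If $(x_0,0,0)\in\mathcal C$, then (M2) and (M3) provide a safe controller, which keeps $z_t$ in $\mathcal C$. Hence $\mathbb X_{\max}=\{x_0:(x_0,0,0)\in\mathcal C\}$ is convex.

Take the polytope $\Omega$, the factor $\mu<1$, and the terminal cost $J_0$ with domain $\Omega$ from Prop. 4 below. If $d_{\max}=0$, then (a) holds by (4), so Prop. 4 applies in all cases. Thm. 1 gives $\mathbb X_T\subseteq\mathbb X_{\max}$. Since $J_T\le J_0$, both sets contain a neighborhood of the origin.

*One step.* Choose $R\ge1$ with $\mathcal C\subseteq R\Omega$. The expression $F+\|G\|L\theta$ is Lipschitz in $(d,\theta)$, uniformly on bounded sets. Hence there is $\ell>0$, independent of $\eta$, such that
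$$\hat\Phi(z,c,d^j)\subseteq\Phi(z,c,\mathbb D)+\ell\eta\,\Omega\qquad\text{for }z\in R\Omega,\ \|c\|\le\bar c.\tag{17}$$
Let $\eta$ be small enough for Prop. 4, and let
$$\bar\mu=\frac{1+\mu}2,\qquad\omega=\frac{1-\mu}{4R},\qquad\eta\le\frac{(1-\mu)\varepsilon}{4\ell}.$$
For $\alpha\in[\varepsilon,1]$, define
$$S_\alpha=(1-\alpha)\mathcal C+\alpha\Omega,\qquad S_\alpha^-=(1-\alpha)\mathcal C+\alpha\bar\mu\Omega,\qquad\alpha'=\min\{1,(1+\omega)\alpha\}.$$
Note that $S_\alpha^-\subseteq S_\alpha\subseteq R\Omega$. We claim that
$$S_{\alpha'}^-\subseteq\operatorname{dom}J\quad\Longrightarrow\quad S_\alpha\subseteq\operatorname{dom}\mathcal TJ.\tag{18}$$

Let $z=(1-\alpha)z'+\alpha z''$ with $z'\in\mathcal C$ and $z''\in\Omega$. Let $c'$ be an admissible input that keeps $z'$ in $\mathcal C$, and $c''$ one that steers $z''$ into $\mu\Omega$. Set $c=(1-\alpha)c'+\alpha c''$. Then $(z,c)\in\mathbb Y$, and (6) and (17) give
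$$
\begin{aligned}
\hat\Phi(z,c,d^j)&\subseteq(1-\alpha)\mathcal C+(\alpha\mu+\ell\eta)\Omega\\
&\subseteq(1-\alpha')\mathcal C+\big((\alpha'-\alpha)R+\alpha\mu+\ell\eta\big)\Omega\ \subseteq\ S_{\alpha'}^-.
\end{aligned}
$$
The last inclusion holds because $(\alpha'-\alpha)R$ and $\ell\eta$ are each at most $\alpha(1-\mu)/4$. Thus $J$ is finite at the finitely many points appearing in (12), and a large $\tau$ is feasible. This proves (18).

*Logarithmic horizon.* Let $\alpha_0=\varepsilon$ and $\alpha_{k+1}=\alpha_k'$. Then $\alpha_n=1$ for $n=\lceil\log(1/\varepsilon)/\log(1+\omega)\rceil$. Since $S_1=\Omega=\operatorname{dom}J_0$, induction with (18) gives $S_{\alpha_{n-k}}\subseteq\operatorname{dom}J_k$. Therefore $(1-\varepsilon)\mathcal C\subseteq S_\varepsilon\subseteq\operatorname{dom}J_n$, which proves (16) for $T=n$.

*Horizon one.* Take a cubic lattice with mesh proportional to $\varepsilon$, so fine that any two points of a cell differ by an element of $\varepsilon(1-\bar\mu)\Omega$. Let $\mathcal N$ be its intersection with $R\Omega$. It has $O(\varepsilon^{-\dim z})$ points. Put $\hat J_0=J_0$. Let $\hat J_{k+1}$ be the largest convex function that lies below $\hat J_k$ everywhere and below $\mathcal T\hat J_k$ on $\mathcal N$. Each step solves $|\mathcal N|$ SOCPs and adds at most $|\mathcal N|$ vertices to a polyhedral epigraph.

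Suppose that $\mathcal T\hat J_k\le\hat J_k$. Then the convex function $\mathcal T\hat J_k$ is a competitor in the definition of $\hat J_{k+1}$. Hence $\mathcal T\hat J_{k+1}\le\mathcal T\hat J_k\le\hat J_{k+1}$. It follows that every $\hat J_k$ satisfies Ass. 5.

If $z\in S_\alpha^-$, the corners of its lattice cell lie in $S_\alpha\cap\mathcal N$. So (18) and convexity give $S_{\alpha_{n-k}}^-\subseteq\operatorname{dom}\hat J_k$ by induction. In particular, $(1-\varepsilon)\mathcal C\subseteq\operatorname{dom}\hat J_n\subseteq\operatorname{dom}\mathcal T\hat J_n$. This proves (16) for $T=1$ with terminal cost $\hat J_n$. ∎

Neither design requires knowledge of $\mathcal C$ or $\mathbb X_{\max}$. Only the bound $R$ enters, and it follows from (4).

### 4.1 Extensions, special cases and discussion

Without the structural conditions, the scheme still covers the initial states of [1].

**Proposition 1 (General multipliers and filters).** Let Ass. 1 and 2 and the terminal conditions [1, Ass. 3] hold. Then there are a bounding model and a terminal cost satisfying Ass. 5 with $\kappa=0$ such that every $x_0$ that is feasible for the scheme of [1] lies in $\mathbb X_T$ for all large $T$.

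The proof is in Appendix A.1. If only Ass. 4 fails, we can match every tube built around $K$, whatever its shape. Let $\mathbb X_{\rm tube}$ be the set of $x_0$ from which $u_t=Kx_t+c_t$ is safe for some sequence $(c_t)$ fixed in advance.

**Proposition 2 (Unknown filter state).** Let Ass. 1–3 and (a) hold, and take the design of Thm. 2, item 1, with $\kappa=0$. Solve (13) once, with root $(x_0,0,0)$ and one common input for all nodes of equal depth. Apply these inputs, followed by $c=0$. This SOCP is feasible on $(1-\varepsilon)\mathbb X_{\rm tube}$, and the resulting controller satisfies (2) and (14).

*Proof.* By (6) and (7), the true state $(\chi_t,\sqrt{b_t})$ lies in the convex hull of the nodes of depth $t$ for $t\le T$. Afterwards it stays in $\Omega$. This gives (2). Moreover, $\|c_t\|\le\nu^t\tau_0$, where $\tau_0$ is bounded and vanishes near $x_0=0$. So (14) follows as in Thm. 1.

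For feasibility, fix a point of $\mathbb X_{\rm tube}$ with a safe sequence $(c_k')$. Repeat the proof of (18), replacing $\mathcal C$ at depth $k$ by the states reachable from this point in exactly $k$ steps. Under (a) we have $c''=0$. Hence all nodes of depth $k$ receive the same input $(1-\alpha_k)c_k'$. ∎

The size of the SOCPs in Thm. 2 grows exponentially with the dimension. Polynomial dependence on the dimension cannot be expected.

**Proposition 3 (Hardness).** There is $\varepsilon_0>0$ such that, unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm distinguishes $x_0\in(1-\varepsilon_0)\mathbb X_{\max}$ from $x_0\notin\mathbb X_{\max}$ for all systems satisfying Ass. 1–4 and (a).

The proof is in Appendix A.2.

**Remark 1.** Thm. 2 is sharp in $\varepsilon$. For $x^+=2x+u$ with $|u|\le1$ and $|x|\le2$, we have $\mathbb X_{\max}=[-1,1]$ and $1-x^+\le2(1-x)$. No controller converges from $x_0=1$, so $\varepsilon=0$ is impossible. Reaching a fixed compact subset of $(-1,1)$ from $1-\varepsilon$ takes at least $\log_2(1/\varepsilon)-O(1)$ steps.

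**Remark 2.** Maximality refers to the whole class $\boldsymbol\Delta$. Further knowledge of $\Delta$, such as a second IQC, may allow a larger region. In [1], $\Delta$ is also required to be bounded, which our guarantees do not need. This requirement leaves $\mathbb X_{\max}$ unchanged if $A_\Psi+B_\Psi^wW_0C_\Psi$ is Schur stable, because the operators in Lemma 2 are then bounded. This covers static filters and the example of [1].

### 4.2 Terminal ingredients

Consider the exact model, and let $\Omega$ be a polytope or an ellipsoid with the origin in its interior. We call $\Omega$ *contractive* with factor $\mu<1$ if every $z\in\Omega$ admits an input $c$ with $(z,c)\in\mathbb Y$ and $\Phi(z,c,\mathbb D)\subseteq\mu\Omega$, where $c=0$ for $z=0$. We call it *$K$-contractive* if $c=0$ works on all of $\Omega$. Let $|z|_\Omega=\min\{\alpha\ge0:z\in\alpha\Omega\}$.

**Proposition 4.** Let Ass. 1–3 hold. Under (a) there is a $K$-contractive polytope, and under (b) there is a contractive one. For all small $\eta$, parts 1 and 2 of Ass. 5 hold with $\operatorname{dom}J_0=\Omega$ and

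- $J_0=0$ on $\Omega$, $\kappa=0$, and any $\nu$, if $\Omega$ is $K$-contractive;
- $J_0=\bar c\,|\cdot|_\Omega$ on $\Omega$, $\kappa=\bar c$, and $\nu>\mu$, if $\Omega$ is contractive.

In the second case, part 3 follows from Lemma 1 under Ass. 4, (b), and $d_{\max}>0$.

*Proof.* Let $\mathcal C_0$ be the convex hull of the set in Lemma 3 for $x_0=0$ and the strictly safe controller. Let $\mathcal E=\{V\le1\}$, and choose $R_0$ with $\mathcal C_0\subseteq R_0\mathcal E$. Choose $\delta>0$ such that $H(x,Kx)\le(1-\vartheta)h$ on $\delta\mathcal E$, and put $S=\mathcal C_0+\delta\mathcal E$.

For $z=z'+z''$ with $z'\in\mathcal C_0$ and $z''\in\delta\mathcal E$, use the input $c$ belonging to $z'$. It can be taken to be zero for $z=0$, and under (a) for all $z$. Then $(z,c)\in\mathbb Y$, and (4) and (6) give, for $d\in\mathbb D$,
$$\Phi(z,c,d)\subseteq\Phi(z',c,d)+\Phi(z'',0,0)\subseteq\mathcal C_0+\rho\delta\mathcal E\subseteq\mu^2S,\qquad\mu^2=\frac{R_0+\rho\delta}{R_0+\delta}.$$
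The last inclusion uses $\mathcal C_0\subseteq\mu^2\mathcal C_0+(1-\mu^2)R_0\mathcal E$. As $S$ is a bounded convex neighborhood of the origin, there is a polytope with $\mu S\subseteq\Omega\subseteq S$. It is contractive with factor $\mu$.

Part 1 of Ass. 5 is clear. If $\Omega$ is $K$-contractive, the estimate (17) gives $\hat\Phi(z,0,d^j)\subseteq\Omega$ on $\Omega$ for small $\eta$. Hence $(c,\tau)=0$ is feasible in (12).

In the second case, choose $\eta$ with $\mu+\ell\eta\le\nu$. Write $z=\alpha z'$ with $\alpha=|z|_\Omega\le1$ and $z'\in\Omega$. Let $c'$ be the input belonging to $z'$, and take $c=\alpha c'$ and $\tau=\alpha\bar c=J_0(z)$. Then
$$\hat\Phi(z,c,0)\subseteq\alpha\nu\Omega,\qquad\hat\Phi(z,c,d^j)\subseteq\alpha\hat\Phi(z',c',d^j)+(1-\alpha)\hat\Phi(0,0,d^j)\subseteq\Omega.$$
Thus $J_0\le\nu\tau$ on the first set and $J_0\le\kappa$ on the second, so $(c,\tau)$ is feasible in (12). ∎

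**Remark 3.** Under (a) or (b) alone, we only assert that $\Omega$ exists. Under [1, Ass. 3] it is explicit. With $\bar\sigma$ from Appendix A.1, inequality (19) for $\xi=0$ and $c=0$ shows that $\{V\le\bar\sigma\}$ is $K$-contractive and that (a) holds.

## 5 Examples

### 5.1 Unbounded gain over tube-based MPC

Let $m\ge4$, $x=(a,\zeta)\in\mathbb R\times\mathbb R^m$, and
$$a^+=0,\qquad\zeta^+=w,\qquad y=a,\qquad q=y^2-\|w\|^2.$$
There is no disturbance. The input $u\in\mathbb R^m$ distributes a limited resource:
$$|\zeta_i|\le u_i+\tfrac1m,\qquad\textstyle\sum_iu_i\le1,\qquad|a|\le1.$$
Ass. 1–4 and (a) hold with $K=0$ and $P=\operatorname{diag}(2\rho^{-2},\frac12I)$.

From $x_0=(a_0,0)$, the IQC gives $\|w_t\|\le|a_0|$, and $w_0$ can be any point of this ball. The choice $u_i=|\zeta_i|-1/m$ shows that $x_0\in\mathbb X_{\max}$ for $|a_0|\le2/\sqrt m$. By Thm. 2, our scheme is feasible for $|a_0|\le2(1-\varepsilon)/\sqrt m$.

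In [1] and [2], initial feasibility implies that the planned inputs, combined with the linear pre-stabilizing feedback, are safe. The input at time $1$ is then an affine function $u(w_0)$. Averaging the $i$th constraint over $w_0=\pm a_0e_i$ gives $u_i(0)\ge|a_0|-1/m$. Summing over $i$ yields $|a_0|\le2/m$.

These schemes therefore lose a factor of at least $\sqrt m$ for every horizon, tube, and linear pre-stabilizing controller. The mechanism is the known suboptimality of affine policies [13].

### 5.2 Necessity of the structural conditions

**Proposition 5.** For each of Ass. 3 and 4, there is a system that violates it, satisfies (a) and the rest of Ass. 1–4, and has the following property. The set $\mathbb X_{\max}$ contains a nonempty open set from which no safe controller achieves $x_t\to0$ for $d=0$ and all $\Delta\in\boldsymbol\Delta$.

*Proof.* Both systems have $\rho=10^{-3}$ and a scalar state $a$ with $a^+=a+u^a$ and $|u^a|\le\frac14$. All states and inputs are also bounded in modulus by $20$. The gain $K$ sets $u^a=-a$ and any other input to zero. We establish two facts for each system.

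- (F1) Keeping $a$ constant within $0.01$ of $0$ or of $1$ is strictly safe if the other states start near zero. At $x_0=0$, the controller used agrees with $u=Kx$.
- (F2) For one fixed $\Delta\in\boldsymbol\Delta$, if $a_t\in[\frac13,\frac23]$, then some choice of $d_t$ causes a constraint violation.

A trajectory with $d=0$ that converges from $a_0\approx1$ must visit $[\frac13,\frac23]$, so these facts prove the claim.

*Ass. 3 fails.* Let $|d|\le1$, and add states $o^+=w$ and $s^+=d$ with the constraint $o+s\le\frac54$. Let $y=(a,a-d)$, $\psi_t=y_{t-1}$, and
$$q=y_1^2-w^2+\rho^2(\psi_2^2-\psi_1^2).$$
Ass. 4 holds, and Ass. 2 holds with $P=\operatorname{diag}(6\rho^{-2},\frac12,1,2,2)$ on $(a,o,s,\psi)$. Telescoping (3) gives
$$b_{t+1}=y_{t,1}^2+\sum_{k<t}\rho^{2(t-k)}y_{k,2}^2-\sum_{k\le t}\rho^{2(t-k)}w_k^2.$$
We use $b_{t+1}\ge0$ and, by causality, $b_{t+2}\ge0$ for the continuation $y_{t+1}=0$. As long as $|y_{k,2}|\le3$, they give $|w_t|\le\min\{|y_{t,1}|,|y_{t,2}|\}+4\rho$. Since $|a-d|\le|a-1|+1-d$, it follows that
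$$w_t+d_t\le1+\min\{|a_t|,|a_t-1|\}+4\rho.$$
This proves (F1). For (F2), take $\Delta(y)_t=\min\{|y_{t,1}|,|y_{t,2}|\}$, which satisfies the IQC by the formula for $b_{t+1}$. Then $d_t=1$ gives $w_t+d_t\ge\frac43$.

*Ass. 4 fails.* Let $d$ range over the unit disc in $\mathbb R^2$, and let $B_d=0$, $y=(a,d)$, and $\psi_t=d_{t-1}$. For $w=(w^o,\bar w)\in\mathbb R\times\mathbb R^2$, let
$$q=(a-d_2)^2-(w^o)^2-\rho^{-2}\|\bar w-\psi\|^2.$$
Add an input $v$ and states
$$o^+=w^o,\qquad s_1^+=10\bar w_1+o-v,\qquad s_2^+=10\bar w_2+v,$$
with the constraints $s_1,s_2\le10+\frac18$.

Ass. 3 holds with $M=\operatorname{diag}(1,-I_3)$. For $(c,d)=0$, the states $(o,s,\psi)$ form a nilpotent system driven by $(w^o,\bar w-\psi)$. Its state matrix $A'$ admits $P'\succ0$ with $A'^\top P'A'\prec\rho^2P'$. Then $P=\operatorname{diag}(2\rho^{-2},\delta P')$ satisfies Ass. 2 for small $\delta>0$.

While $|a|\le1.01$, the IQC gives $|w_t^o|\le|a_t-d_{t,2}|+4\rho$ and $\|\bar w_t-\psi_t\|\le4\rho$. Use $v=0$ near $a=0$ and $v=o$ near $a=1$. On the unit disc, $10d_1+|d_2|\le\sqrt{101}$ and $10d_2+|1-d_2|\le10$. In both cases, therefore,
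$$s_i\le\sqrt{101}+0.01+44\rho<10.11,$$
which proves (F1).

For (F2), take $w_k^o=\min\{\frac13,|a_k-d_{k,2}|\}$ and $\bar w_k=\psi_k$, so that $q_k\ge0$. If $a_t\in[\frac13,\frac23]$, the disturbances $d_t=e_1$ and $d_t=e_2$ produce the same $x_{t+1}$, with $o_{t+1}=\frac13$. They therefore lead to the same $v_{t+1}$. At time $t+2$, the first gives $s_1=10+\frac13-v_{t+1}$ and the second gives $s_2=10+v_{t+1}$. One of these values is at least $10+\frac16$. ∎

## 6 Conclusion

For a multiplier with standard inertia and a computable filter state, one additional scalar state represents a $\rho$-hard IQC exactly and preserves convexity. The resulting MPC scheme is safe and exponentially ISS on a set that approaches the largest one possible. The required horizon has the optimal order, and neither structural condition can be dropped.

The scheme is more expensive than tube-based MPC, and we have not studied it numerically. Outside the hypotheses of Thm. 2, the set of safely stabilizable states can be much smaller than $\mathbb X_{\max}$. Attaining that set, and extending the result to output feedback, remain open.

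## A Appendix

### A.1 Proof of Proposition 1

*Facts from [1].* Define a nominal state and output by $\xi^+=(A+B_uK)\xi+B_uc$ and $\bar y=(C+D_uK)\xi+D_uc$, and let $e=x-\xi$. By [1, Lemma 1], there are $\gamma>0$ and $\Gamma\succ0$ with
$$\|(e^+,\psi^+)\|_P^2+q\le\rho^2\|(e,\psi)\|_P^2+\gamma\|d\|_\Xi^2+\|\bar y\|_\Gamma^2.\tag{19}$$
The underlying matrix inequality is strict, so (19) also holds with some $\gamma_1\in(0,\gamma)$. Partition $P$ according to $(e,\psi)$, and set
$$\mathcal P=P_{11}-P_{21}^\top P_{22}^{-1}P_{21},\qquad g_i=\|\mathcal P^{-1/2}[I\ K^\top]H_i^\top\|,$$
$$\mathbb Y=\{(\xi,\sigma,c):H(\xi,K\xi+c)+|\sigma|g\le h\}.$$
The scheme of [1] propagates $s^+=\rho^2s+\gamma d_{\max}^2+\|\bar y\|_\Gamma^2$ from $s_0=\|e_0\|_{P_{11}}^2$ and imposes $(\xi,\sqrt s,c)\in\mathbb Y$.

The terminal conditions [1, Ass. 3] provide a gain $K_\Omega$ and a matrix $S\succ0$ with $\|(A+B_uK_\Omega)\xi\|_S\le\nu\|\xi\|_S$ for some $\nu\in(0,1)$, which we take different from $\rho$. They also provide an admissible terminal set that contains the origin and is invariant under $c=(K_\Omega-K)\xi$. Following the trajectory from the origin gives $\sqrt{\gamma/(1-\rho^2)}\,d_{\max}\,g\le h$. Fix $\gamma_2\in(\gamma_1,\gamma)$. Since $h>0$, there is $\bar\sigma>0$ with
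$$(1-\rho^2)\bar\sigma^2>\gamma_2d_{\max}^2,\qquad\bar\sigma g<h.$$

*The model.* Let $z=(\xi,\sigma)$, $F=(\xi^+,0)$, and $G=(\rho\sigma,\sqrt{\gamma_1}\,\Xi^{1/2}d,\Gamma^{1/2}\bar y)$, and let $L$ be the last unit vector. Put $Z_0=\{\sigma\ge\|x_0-\xi\|_{P_{11}}\}$.

For $t\ge1$, let $(\hat\xi,\hat\sigma)$ be the successor of $(z_{t-1},c_{t-1})$ for $\|d\|_\Xi=d_{\max}$ and $\theta=1$. With $\hat\beta=(\hat\sigma^2-\|x_t-\hat\xi\|_{\mathcal P}^2)^{1/2}$, put
$$Z_t=\big\{(\xi,\sigma):\sigma\ge\big\|\big(\|x_t-\xi\|_{\mathcal P},\ \hat\beta+\|\xi-\hat\xi\|_{P_{11}-\mathcal P}\big)\big\|\big\}.$$
This is the update of [1, Thm. 4], written as an SOC constraint in $\sigma=\sqrt s$.

We claim that $\|(x_t-\xi,\psi_t)\|_P^2+b_t\le\sigma^2$ on $Z_t$. This is clear for $t=0$. By (19), it passes from $z_{t-1}$ to $(\hat\xi,\hat\sigma)$. It then extends to $Z_t$ by the triangle inequality and the identity
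$$\|(e,\psi)\|_P^2=\|e\|_{\mathcal P}^2+\|\psi+P_{22}^{-1}P_{21}e\|_{P_{22}}^2.$$
Thus $\|e_t\|_{\mathcal P}\le\sigma_t$, and the Cauchy–Schwarz inequality gives (M2). Property (M3) holds because $(\hat\xi,\hat\sigma)\in Z_t$. Ass. 1 implies $g\ne0$, so $\mathbb Y$ is compact and (M1) holds.

*Terminal cost.* Take $\theta^i=\pm1$, $(1+\eta)^2\gamma_1\le\gamma_2$, and $\kappa=0$. Choose $k_0$ with $\|(K_\Omega-K)\xi\|\le k_0\|\xi\|_S$. Let $J_0=k_0\|\xi\|_S$ on the domain $\{\|\xi\|_S\le\delta,\ |\sigma|\le\bar\sigma\}$. For small $\delta$, the choice of $\bar\sigma$ makes $c=(K_\Omega-K)\xi$ and $\tau=J_0(z)$ feasible in (12). Hence Ass. 5 holds.

*Feasibility.* Continue a feasible solution of [1] with the terminal controller. This gives sequences $(\xi_k,c_k)\to0$ and $s_k$ with $(\xi_k,\sqrt{s_k},c_k)\in\mathbb Y$ for all $k$. Define $\sigma_k\ge0$ by letting $\sigma_k^2$ follow the recursion for $s_k$ with $\gamma_2$ in place of $\gamma$. Then $\sigma_k^2\le s_k$.

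Under $c_k$, the map $\hat\Phi$ sends $\{\xi_k\}\times[-\sigma_k,\sigma_k]$ into $\{\xi_{k+1}\}\times[-\sigma_{k+1},\sigma_{k+1}]$. Since $\xi_k\to0$ and $\lim\sigma_k<\bar\sigma$, these sets eventually lie in $\operatorname{dom}J_0$. Therefore $J_T(\xi_0,\sigma_0)<\infty$ for all large $T$. ∎

### A.2 Proof of Proposition 3

Approximating the maximum cut of a multigraph within some fixed factor larger than one is NP-hard [14]. Take a multigraph with $n$ vertices, $m\ge1$ edges, oriented incidence matrix $Q\in\mathbb R^{m\times n}$, and maximum cut $m^*\in[m/2,m]$. Then $\max_{\|\zeta\|_\infty\le1}\|Q\zeta\|^2=4m^*$.

Let $|d|\le1$ feed a shift register $\zeta_t=(d_{t-1},\dots,d_{t-n})$. Set $y=Q\zeta$ and $q=\|y\|^2-w^2$, and let $\rho\le\frac12$. The initial state $x_0(s)$ is zero except for a number $s\ge0$ stored in a second shift register. This register and $w$ drive a scalar state $o$ such that $o_{n+1}=w_n+s$ and $o_{t+1}=w_t$ for $t\ne n$. All states, and an input without effect, are bounded in modulus by $h_0=\lceil3\sqrt m\rceil$.

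The registers are nilpotent and unaffected by $w$. So Ass. 2 holds with $K=0$, weight $\frac14$ on $o$, and a large multiple of a Lyapunov matrix with rate $\rho$ on the registers. Ass. 1, 3, and 4 are clear.

The IQC gives $|w_t|\le2\sqrt{m^*/(1-\rho^2)}<h_0$, so (a) holds. The value $w_n=2\sqrt{m^*}$ is attained for $\Delta(y)_t=\|y_t\|$. Hence $s^*=\sup\{s:x_0(s)\in\mathbb X_{\max}\}$ satisfies
$$2\sqrt{m^*}\le h_0-s^*\le2\sqrt{m^*/(1-\rho^2)}.$$
By bisection, the supposed algorithm determines $s^*$ up to $O(\varepsilon_0\sqrt m)$. It therefore determines $m^*$ up to a factor $1+O(\varepsilon_0+\rho^2)$. For small constants $\varepsilon_0$ and $\rho$, this implies $\mathrm P=\mathrm{NP}$. ∎
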